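\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[arrow,matrix]{xy}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\begin{document}
\title{A Markov chain analysis of Laplacian Eigenmaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Wahl's non-asymptotic bounds for the eigenvalues and eigenspaces of the Gaussian graph Laplacian of a uniform sample from a closed manifold. The heat kernel defines a random walk that alternates between the sample and the manifold. Its two-step chains are isospectral. One of them has almost the edge weights of the graph, and the other has almost those of the heat semigroup. The proof needs only one application of the scalar Bernstein inequality, the min-max principle and the Cauchy-Schwarz inequality. Since the errors enter as relative perturbations of edge weights, it also improves the stochastic error from $\sqrt{\log n/(nt^{d/2+2})}$ to a relative error of order $\sqrt{\log n/(nt^{d/2})}$.
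\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Motivation}

Laplacian Eigenmaps \cite{BN03} and Diffusion Maps \cite{CL} represent a point cloud by a few eigenvectors of a graph Laplacian. For points sampled from a manifold, these methods are justified by the spectral convergence of the graph Laplacian to the Laplace-Beltrami operator, a question that goes back to \cite{BN06}.

Many quantitative results are variational: they compare Dirichlet forms through discretization and interpolation maps \cite{BIK,GGHS,CGT,CW}. Sharp refinements rest on multiscale Poincar\'e inequalities \cite{GLV,Divol}. Wahl \cite{Wahl} took another route, through kernel principal component analysis and concentration of empirical covariance operators. He obtained bounds that are explicit in the index of the eigenvalue and, for eigenvalues, need no spectral gap. Higher-order perturbation expansions for kernel matrices and normalized graph Laplacians have since been developed in \cite{SW,BP}.

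In the theory of Markov chains, two elementary principles are in constant use. The two marginal chains of a two-component Gibbs sampler have the same non-zero eigenvalues (see \cite{LWK,DKS}), and reversible chains with comparable edge weights have comparable spectra (see \cite{DS}). The purpose of this paper is to show that these principles give a short proof of the two main results of \cite{Wahl}, in a stronger form.

\subsection{Graph Laplacians}

Let $X_1,\dots,X_n\in\R^p$ and $t\in(0,1]$. The graph Laplacian of a symmetric kernel $a$ is the symmetric matrix $\LL_a\in\R^{n\times n}$ given by
\begin{align}\label{eq:graph:form}
(\LL_a u)_i&=\frac1{nt}\sum_{l=1}^n a(X_i,X_l)(u_i-u_l),\nonumber\\
\langle u,\LL_a v\rangle&=\frac1{2nt}\sum_{i,l=1}^n a(X_i,X_l)(u_i-u_l)(v_i-v_l).
\end{align}
We are interested in $\LL=\LL_{w_t}$, where
\begin{align*}
w_t(x,y)=(4\pi t)^{-d/2}\exp\Big(-\frac{\|x-y\|_2^2}{4t}\Big).
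\end{align*}
We write $0\le\lambda_1\le\dots\le\lambda_n$ for its eigenvalues and $u_1,\dots,u_n$ for corresponding orthonormal eigenvectors. Functions are compared with vectors through
\begin{align*}
S_nf=n^{-1/2}(f(X_1),\dots,f(X_n))^\top.
\end{align*}

\subsection{The heat semigroup and its Dirichlet form}

Let $\M\subseteq\R^p$ be a closed, not necessarily connected, submanifold of dimension $d\ge1$ and volume $1$. Its Laplace-Beltrami operator $H=-\Delta$ has eigenvalues $0=\mu_1\le\mu_2\le\cdots$ and smooth eigenfunctions $\phi_1,\phi_2,\dots$ forming an orthonormal basis of $L^2=L^2(\M)$. The operator $e^{-sH}$ has a smooth, symmetric, non-negative kernel $k_s$ with (see \cite{G})
\begin{align}\label{eq:semigroup}
\int k_s(x,y)\,dy=1,\qquad \int k_s(x,z)k_{s'}(z,y)\,dz=k_{s+s'}(x,y).
\end{align}
The continuous counterpart of \eqref{eq:graph:form} is
\begin{align}\label{eq:form}
\cE_a(f,h)=\frac1{2t}\iint a(x,y)(f(x)-f(y))(h(x)-h(y))\,dx\,dy.
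\end{align}
By \eqref{eq:semigroup}, $\cE_{k_t}(f,h)=\langle f,H_th\rangle_{L^2}$ with $H_t=(I-e^{-tH})/t$. The operator $H_t$ has eigenfunctions $\phi_j$ and eigenvalues $\mu_{t,j}=(1-e^{-\mu_jt})/t$, and
\begin{align}\label{eq:mu:t}
\mu_j-\mu_j^2t/2\le\mu_{t,j}\le\min(\mu_j,1/t).
\end{align}

\subsection{Two main results}

We work in the setting of \cite{Wahl} and keep the labels of the conditions used there.

\begin{assumption}\label{ass}
The points $X_1,\dots,X_n$, $n\ge2$, are independent and uniformly distributed on $\M$, and $\M$ satisfies conditions (C3), (C4) and (C5) of Section \ref{sec:conditions}.
\end{assumption}

Our bounds are expressed through
\begin{align*}
\eps=\sqrt{\frac{\log n}{nt^{d/2}}},\qquad \eta=t\log^2(\tfrac et),\qquad \delta=\eps+\eta.
\end{align*}
Note that $t\le\eta\le2$. In both theorems, $c,C>0$ depend only on $d$ and the constants in (C3)--(C5).

\begin{thm}\label{thm:values}
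Under Assumption \ref{ass}, let $t\in(0,1]$ satisfy $\eps\le c$. Then, with probability at least $1-1/n$,
\begin{align*}
\forall 1\le j\le n,\qquad|\lambda_j-\mu_{t,j}|\le C\delta\,(\mu_{t,j}+t).
\end{align*}
\end{thm}

\begin{thm}\label{thm:vectors}
Under Assumption \ref{ass}, let $t\in(0,1]$ satisfy $\eps\le c$. Then, with probability at least $1-1/n$, for all $1\le j\le n$ with $\mu_j<\mu_{j+1}\le1/t$,
\begin{align*}
\inf_{O\in O(j)}\|(S_n\phi_1,\dots,S_n\phi_j)-(u_1,\dots,u_j)O\|_2\le C\sqrt j\,\frac{\mu_{j+1}}{\mu_{j+1}-\mu_j}\,\delta.
\end{align*}
\end{thm}

Here $O(j)$ is the orthogonal group and $\|\cdot\|_2$ is the Hilbert-Schmidt norm. The main results of \cite{Wahl} follow at once.

\begin{corollary}[Corollaries 1 and 2 in \cite{Wahl}]\label{cor}
Under the same assumptions, with probability at least $1-1/n$,
\begin{align*}
\forall 1\le j\le n,\quad|\lambda_j-\mu_j|\le C\Big(\sqrt{\frac{\log n}{nt^{d/2+2}}}+\mu_jt\log^2(\tfrac et)+(\mu_j^2\vee1)t\Big),
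\end{align*}
and, whenever $\mu_j<\mu_{j+1}\le1/t$, the infimum in Theorem \ref{thm:vectors} is at most
\begin{align*}
C\sqrt j\Big(\frac1{\mu_{j+1}-\mu_j}\sqrt{\frac{\log n}{nt^{d/2+2}}}+\frac{\mu_{j+1}}{\mu_{j+1}-\mu_j}t\log^2(\tfrac et)+\mu_jt\Big).
\end{align*}
\end{corollary}

\begin{proof}
Both theorems are proved on the same event. By \eqref{eq:mu:t}, we have $\delta(\mu_{t,j}+t)\le2\eps/t+\mu_j\eta+2t$ and $|\mu_{t,j}-\mu_j|\le\mu_j^2t/2$. This gives the first bound. For the second, use $\mu_{j+1}\eps\le\eps/t$.
\end{proof}

For fixed $j$, the theorems gain a factor $t$ in the stochastic error of Corollary~\ref{cor}. Up to $\sqrt{\log n}$, this is the order $n^{-1/2}t^{-d/4}$ that \cite{Wahl} conjectured to be attainable under further restrictions. The choice $t=n^{-2/(d+4)}$ gives errors of order $n^{-2/(d+4)}\log^2n$. This rate is not new. It was reached for eigenvalues in \cite{CW}, and for eigenvalues and eigenvectors of related graph Laplacians in \cite{GLV,Divol}, up to logarithmic factors. Those papers also cover non-uniform sampling, which we do not treat, and \cite{Divol} needs no logarithmic factor. They use spectral gap conditions for eigenvalues as well as eigenvectors, whereas Theorem \ref{thm:values} holds for all $j\le n$.

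\subsection{The two proof maps}

The proof in \cite{Wahl} passes through an empirical covariance operator $\hat\Sigma_t$ on the reproducing kernel Hilbert space of $k_t$ and through the kernel matrix $K_t$:
\begin{align*}
\xymatrix{H_t\ar@{-}[r]&\dfrac{I-\hat\Sigma_t}t\ar@{-}[r]&\dfrac{I_n-K_t}t\ar@{-}[r]&\LL_{k_t}\ar@{-}[r]&\LL}
\end{align*}
The first link uses a Bernstein inequality for operators on an infinite-dimensional space, and the third uses a separate concentration bound for the degrees. Eigenspaces are carried along the chain by two absolute Davis-Kahan bounds and one relative one. The two middle operators do not annihilate constants, and comparing them with Laplacians costs $\eps/t$.

We replace the two middle operators by generators of Markov chains. From a sample point $X_i$, jump to $z\in\M$ with density $k_{t/2}(X_i,z)$. From $z$, jump back to $X_l$ with probability proportional to $k_{t/2}(z,X_l)$. The two jumps are described by an operator $T$ and its adjoint, and the chain becomes
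\begin{align*}
\xymatrix{H_t\ar@{-}[r]^-{(1)}&A=\dfrac{I-T^*T}t\ar@{-}[r]^-{(2)}&B=\dfrac{I_n-TT^*}t\ar@{-}[r]^-{(3)}&\LL}
\end{align*}
Link (2) is exact. All four operators are given by Dirichlet forms, so (1) and (3) follow from pointwise comparisons of edge weights. One scalar concentration bound (Lemma \ref{lem:conc}) controls the randomness in both. Eigenspaces are handled by a single residual identity between the two ends of the chain.

Several ingredients have precedents. The use of $H_t$ and the kernel comparison in Lemma \ref{lem:kernel} come from \cite{Wahl}, and link (2) is the kernel trick used there, in a different inner product. The map $T^*$ is the heat interpolation of Cheng and Wu \cite{CW}, normalized so that it preserves constants, as the interpolation map in \cite{BIK} does. Kernels that pass through a reference set appear in \cite{CH}, where they are made doubly stochastic, and in \cite{ShW}. Our eigenspace estimate is the residual argument of Davis and Kahan \cite{DK} in an energy norm, as in \cite{GLV,Divol}. What seems to be new is the pointwise comparison of the chain $T^*T$ with the heat semigroup, and the observation that it settles the whole problem.

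\paragraph{Notation.}
We write $\|\cdot\|_\infty$ for the operator norm, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the Euclidean inner product and norm. The constants $c,C>0$ may vary from line to line and depend only on $d$ and the constants in (C3)--(C5). The threshold for $\eps$ is chosen so small that $\eps\le1$ and that $C\eps\le1/2$ at the finitely many places where this is used.

\section{The heat kernel and the Gaussian kernel}

\subsection{Geometric conditions}\label{sec:conditions}

Let $d_\M$ be the geodesic distance, infinite between different components, and let $g_t(x,y)=(4\pi t)^{-d/2}\exp(-d_\M^2(x,y)/(4t))$. We assume that there are constants $c_3,c_4,c_5\in(0,1)$ and $C_3,C_4,C_5>0$ such that, for all $x,y\in\M$ and $t\in(0,1]$, the following holds.
\begin{description}
\item[(C3)] If $d_\M(x,y)<c_3$, then $0\le d_\M^2(x,y)-\|x-y\|_2^2\le C_3d_\M^4(x,y)$. If $d_\M(x,y)>r$ for some $r\in(0,c_3)$, then $\|x-y\|_2^2\ge c_3r^2$.
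\item[(C4)] If $d_\M(x,y)<c_4$, then $|k_t(x,y)/g_t(x,y)-1|\le C_4(d_\M^2(x,y)+t)$.
\item[(C5)] $k_t(x,y)\le C_5t^{-d/2}\exp(-c_5d_\M^2(x,y)/t)$.
\end{description}
Each of these is implied by the hypothesis of the same name in \cite{Wahl}. The remaining hypothesis (C1) there is the case $x=y$ of (C5).

\subsection{Two pointwise bounds}

The first lemma is a version of Corollary 3 in \cite{Wahl}. We include its proof.

\begin{lemma}\label{lem:kernel}
For all $t\in(0,1]$, we have $|w_t-k_t|\le C\eta\,(\min(k_t,w_t)+t^{2d})$ on $\M\times\M$.
\end{lemma}

\begin{proof}
Both kernels are at most $Ct^{-d/2}$, so it suffices to consider $t\le t_0$ for a small constant $t_0$. Define $r$ by
\begin{align*}
r^2=\frac{5d/2+1}{\min(c_3/4,c_5)}\,t\log(\tfrac et).
\end{align*}
Then $t+r^2+r^4/t\le C\eta$, and $r<\min(c_3,c_4)$ if $t_0$ is small. If $d_\M(x,y)>r$, then (C3) and (C5) bound both kernels by $Ct^{2d+1}\le C\eta t^{2d}$. If $d_\M(x,y)\le r$, then (C3) and (C4) give
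\begin{align*}
1\le w_t/g_t\le\exp(C_3r^4/(4t)),\qquad|k_t/g_t-1|\le C_4(r^2+t).
\end{align*}
Hence $|w_t-k_t|\le C\eta g_t$, and $g_t\le2\min(k_t,w_t)$ if $t_0$ is small.
\end{proof}

The second lemma says that, up to a small additive term, the midpoint of a Brownian bridge has density at most $Cs^{-d/2}$.

\begin{lemma}\label{lem:bridge}
For all $s\in(0,1/2]$ and $x,y,z\in\M$,
\begin{align*}
k_s(x,z)k_s(z,y)\le Cs^{-d/2}\big(k_{2s}(x,y)+s^{2d}\big).
\end{align*}
\end{lemma}

\begin{proof}
The inequality $\|x-y\|_2^2\le2\|x-z\|_2^2+2\|z-y\|_2^2$ gives
\begin{align*}
w_s(x,z)w_s(z,y)\le(2\pi s)^{-d/2}w_{2s}(x,y).
\end{align*}
Combine this with $w_s\le s^{-d/2}$ and with the bounds $k_s\le C(w_s+s^{2d})$ and $w_{2s}\le C(k_{2s}+s^{2d})$ from Lemma \ref{lem:kernel}.
\end{proof}

\section{Two isospectral Markov chains}

\subsection{The empirical semigroup identity}

Replacing the volume measure in $k_t(x,y)=\int k_{t/2}(x,z)k_{t/2}(z,y)\,dz$ by the empirical measure leads to
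\begin{align*}
\hat k_t(x,y)=\frac1n\sum_{i=1}^nk_{t/2}(x,X_i)k_{t/2}(X_i,y).
\end{align*}
The next lemma is our only statement about the random sample.

\begin{lemma}\label{lem:conc}
If $\eps\le1$, then, with probability at least $1-1/n$,
\begin{align}\label{eq:event}
|\hat k_t-k_t|\le C\eps\,(k_t+t^2)\qquad\text{on }\M\times\M.
\end{align}
\end{lemma}

\begin{proof}
We prove the bound at time $t/2$ for most pairs $(x,y)$, and then let the heat flow remove the exceptions. Fix $x,y$ and put
\begin{align*}
\xi_i=\frac{k_{t/4}(x,X_i)k_{t/4}(X_i,y)}{k_{t/2}(x,y)+t^2}.
\end{align*}
By Lemma \ref{lem:bridge}, $0\le\xi_i\le b=Ct^{-d/2}$. By \eqref{eq:semigroup}, the numerator has mean $k_{t/2}(x,y)$, so $\E\xi_i\le1$ and $\E\xi_i^2\le b$. Bernstein's inequality (see \cite{BLM}) states that
\begin{align*}
\PP\Big(\Big|\frac1n\sum_{i=1}^n\xi_i-\E\xi_1\Big|>\tau\Big)\le2\exp\Big(-\frac{n\tau^2}{2b+2b\tau/3}\Big),\qquad\tau>0.
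\end{align*}
For $\tau=C_0\eps$ with a large constant $C_0$, this is at most $2n^{-10}$. By Fubini's theorem and Markov's inequality, with probability at least $1-1/n$, the set
\begin{align*}
N=\big\{|\hat k_{t/2}-k_{t/2}|>C_0\eps(k_{t/2}+t^2)\big\}\subseteq\M\times\M
\end{align*}
has volume at most $2n^{-9}$. By (C5), we have everywhere
\begin{align*}
|\hat k_{t/2}-k_{t/2}|\le C_0\eps(k_{t/2}+t^2)+Ct^{-d}\mathbf 1_N.
\end{align*}
Apply $e^{-(t/4)H}$ in both variables. This positive map preserves constants, sends $\hat k_{t/2}$ to $\hat k_t$ and $k_{t/2}$ to $k_t$, and sends $\mathbf 1_N$ to a function bounded by $Ct^{-d}\vol(N)$. Therefore
\begin{align*}
|\hat k_t-k_t|\le C_0\eps(k_t+t^2)+Ct^{-2d}n^{-9}.
\end{align*}
The last term is at most $C\eps t^2$, because $\eps\ge1/n$ and because $\eps\le1$ implies $t^{-2d-2}\le t^{-4d}\le(2n)^8$.
\end{proof}

From now on we fix a sample for which \eqref{eq:event} holds.

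\subsection{The chains and their Dirichlet forms}

Let
\begin{align*}
\rho(x)=\frac1n\sum_{i=1}^nk_{t/2}(x,X_i)=\int\hat k_t(x,y)\,dy.
\end{align*}
Integrating \eqref{eq:event} over $y$ gives
\begin{align}\label{eq:rho}
|\rho-1|\le C\eps\le1/2.
\end{align}
Let $L^2(\rho)$ be the space $L^2$ with the inner product $\langle f,h\rangle_\rho=\int fh\rho$ and the norm $\|\cdot\|_\rho$. The operator $T=S_ne^{-(t/2)H}:L^2(\rho)\to\R^n$ has the adjoint
\begin{align*}
T^*u(z)=\frac1{\sqrt n\,\rho(z)}\sum_{i=1}^nu_ik_{t/2}(z,X_i).
\end{align*}
Put $A=(I-T^*T)/t$ and $B=(I_n-TT^*)/t$, so that $TA=BT$.

Both operators are given by Dirichlet forms. First, we have
\begin{align}\label{eq:TT}
\langle Tf,Th\rangle=\iint\hat k_t(x,y)f(x)h(y)\,dx\,dy,
\end{align}
and $\hat k_t$ has marginal $\rho$. Second, $TT^*$ has entries $\tilde k_t(X_i,X_l)/n$, where
\begin{align*}
\tilde k_t(x,y)=\int\frac{k_{t/2}(x,z)k_{t/2}(z,y)}{\rho(z)}\,dz,
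\end{align*}
and its rows sum to $1$ by the definition of $\rho$. Hence
\begin{align}\label{eq:AB}
\langle f,Ah\rangle_\rho=\cE_{\hat k_t}(f,h),\qquad B=\LL_{\tilde k_t}.
\end{align}
In particular, $A,B\ge0$ and $\|T\|_\infty\le1$. Define the energy norms
\begin{align*}
\|f\|_A^2=\langle f,(A+t)f\rangle_\rho,\qquad\|u\|_B^2=\langle u,(B+t)u\rangle.
\end{align*}

\begin{lemma}\label{lem:forms}
For all $f,h\in L^2$ and $u,v\in\R^n$,
\begin{align}
|\langle f,H_th\rangle_{L^2}-\langle f,Ah\rangle_\rho|&\le C\eps\,\|f\|_A\|h\|_A,\label{eq:link1}\\
|\langle u,\LL v\rangle-\langle u,Bv\rangle|&\le C\delta\,\|u\|_B\|v\|_B.\label{eq:link3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:event} with $C\eps\le1/2$, we have $k_t+t^2\le2(\hat k_t+t^2)$. By \eqref{eq:semigroup} and \eqref{eq:rho}, we have $|\tilde k_t-k_t|\le C\eps k_t$ and $k_t\le2\tilde k_t$. Together with \eqref{eq:event} and Lemma~\ref{lem:kernel}, this gives
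\begin{align*}
|k_t-\hat k_t|\le C\eps(\hat k_t+t^2),\qquad|w_t-\tilde k_t|\le C\delta(\tilde k_t+t^2).
\end{align*}
Insert these bounds into \eqref{eq:form} and \eqref{eq:graph:form}, apply the Cauchy-Schwarz inequality, and use \eqref{eq:AB}. The constant kernel $t^2$ contributes $\cE_{t^2}(f,f)\le t\|f\|_{L^2}^2\le2t\|f\|_\rho^2$ and $\langle u,\LL_{t^2}u\rangle\le t\|u\|_2^2$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm:values}}

Let $\beta_1\le\dots\le\beta_n$ be the eigenvalues of $B$. The positive operators $T^*T$ and $TT^*$ have the same non-zero eigenvalues, with multiplicities. Thus $\beta_1,\dots,\beta_n$ are also the $n$ smallest eigenvalues of $A$.

We use the min-max principle in the following form. If two non-negative Rayleigh quotients on the same vector space satisfy $|Q'-Q|\le\theta(Q+t)$, then their $j$th min-max values satisfy the same inequality. Indeed, $Q'$ lies between $\max(0,Q-\theta(Q+t))$ and $Q+\theta(Q+t)$, and both are continuous non-decreasing functions of $Q\ge0$.

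By \eqref{eq:link1} and \eqref{eq:rho}, this applies to $A$ and $H_t$ with $\theta=C\eps$. By \eqref{eq:link3}, it applies to $B$ and $\LL$ with $\theta=C\delta$. Hence, for all $j\le n$,
\begin{align*}
|\mu_{t,j}-\beta_j|\le C\eps(\beta_j+t),\qquad|\lambda_j-\beta_j|\le C\delta(\beta_j+t).
\end{align*}
The first bound gives $\beta_j+t\le2(\mu_{t,j}+t)$, and the theorem follows.\qed

\subsection{Proof of Theorem \ref{thm:vectors}}

Write $\mu=\mu_{j+1}$, $\gamma=(\mu_{j+1}-\mu_j)/\mu_{j+1}\in(0,1]$, $U=(u_1,\dots,u_j)$ and $V=(S_n\phi_1,\dots,S_n\phi_j)$. We have $\mu t\le1$ by assumption, and $t\le C\mu$ by Lemma~\ref{lem:gap} in the appendix.

\paragraph{The residual.}
Fix $l\le j$ and let $v=T\phi_l=e^{-\mu_lt/2}S_n\phi_l$. Then, for all $u\in\R^n$,
\begin{align}\label{eq:residual}
|\langle u,(\LL-\mu_{t,l})v\rangle|\le C\delta\big(\sqrt\mu\,\|u\|_B+\mu\|u\|_2\big).
\end{align}

\begin{proof}
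Put $f=T^*u$. Since $BT=TA$ and $H_t\phi_l=\mu_{t,l}\phi_l$, we have
\begin{align*}
\langle u,(\LL-\mu_{t,l})v\rangle={}&\langle u,(\LL-B)v\rangle+\big(\langle f,A\phi_l\rangle_\rho-\langle f,H_t\phi_l\rangle_{L^2}\big)\\
&+\mu_{t,l}\langle f,(1-\rho)\phi_l\rangle_{L^2}.
\end{align*}
Bound the three terms by \eqref{eq:link3}, \eqref{eq:link1} and \eqref{eq:rho}. The maps $T$ and $T^*$ are contractions also for the energy norms, because $TA=BT$ and because $T^*T\le I$ and $TT^*\le I_n$ commute with $A$ and $B$, respectively. So $\|f\|_\rho\le\|u\|_2$, $\|f\|_A\le\|u\|_B$ and $\|v\|_B\le\|\phi_l\|_A$. Finally, \eqref{eq:link1} gives $\|\phi_l\|_A^2\le C(\mu_{t,l}+t)\le C\mu$.
\end{proof}

\paragraph{Distance to the empirical eigenspace.}
The matrix $R=(I_n-UU^\top)V$ satisfies
\begin{align}\label{eq:R}
\|R\|_2\le C\sqrt j\,\delta/\gamma.
\end{align}

\begin{proof}
With $v$ as above, it suffices to show that $u=(I_n-UU^\top)v$ has norm at most $C\delta/\gamma$. Since $\|u\|_2\le\|\phi_l\|_\rho\le2$, and $u=0$ if $j=n$, we may assume that $j<n$ and that $\delta\le c\gamma$ for a small constant $c$. The function $x\mapsto(1-e^{-xt})/t$ has derivative in $[1/e,1]$ on $[0,\mu]$. Hence $\mu/e\le\mu_{t,j+1}\le\mu$ and $\mu_{t,j+1}-\mu_{t,j}\ge\gamma\mu/e$. Theorem \ref{thm:values} now yields
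\begin{align*}
\mu/3\le\lambda_{j+1}\le2\mu,\qquad\lambda_{j+1}-\mu_{t,j}\ge\gamma\mu/3\ge\gamma\lambda_{j+1}/6.
\end{align*}
Let $E=\langle u,\LL u\rangle\ge\lambda_{j+1}\|u\|_2^2\ge\mu\|u\|_2^2/3$. By \eqref{eq:link3} and the smallness of $\delta$, we have $\|u\|_B^2\le2(E+t\|u\|_2^2)\le CE$. As $UU^\top$ commutes with $\LL$, \eqref{eq:residual} gives
\begin{align*}
\gamma E/6\le E-\mu_{t,l}\|u\|_2^2=\langle u,(\LL-\mu_{t,l})v\rangle\le C\delta\sqrt{\mu E}.
\end{align*}
Thus $\|u\|_2\le\sqrt{3E/\mu}\le C\delta/\gamma$.
\end{proof}

\paragraph{Choice of the orthogonal matrix.}
For a unit vector $\alpha\in\R^j$, let $f=\sum_{l\le j}\alpha_le^{\mu_lt/2}\phi_l$. Then $Tf=V\alpha$, $\langle f,e^{-tH}f\rangle_{L^2}=1$ and $\|f\|_{L^2}^2\le e$. By \eqref{eq:TT} and \eqref{eq:event},
\begin{align*}
\big|\|V\alpha\|_2^2-1\big|\le C\eps\iint(k_t(x,y)+t^2)\frac{f^2(x)+f^2(y)}2\,dx\,dy\le C\eps.
\end{align*}
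Hence $\|V^\top V-I_j\|_\infty\le C\eps$ and $\|R\|_\infty\le\|V\|_\infty\le C$. Take a polar decomposition $U^\top V=OG$ with $O\in O(j)$ and $G\ge0$. Then
\begin{align*}
V-UO=R+UO(G-I_j),\qquad G^2=V^\top V-R^\top R.
\end{align*}
Since $|x-1|\le|x^2-1|$ for $x\ge0$, we obtain
\begin{align*}
\|V-UO\|_2\le\|R\|_2+\|G^2-I_j\|_2\le C\|R\|_2+C\sqrt j\,\eps.
\end{align*}
In view of \eqref{eq:R}, this proves the theorem.\qed

\appendix
\section{Appendix: the smallest positive eigenvalue}

The following lemma is trivial if constants may depend on $\M$. It serves only to make the constant in Theorem \ref{thm:vectors} depend on nothing but $d$ and (C3)--(C5). Such a bound is also used in \cite{Wahl}, where it is derived from the heat kernel bound at time $1/\mu$. That argument covers $\mu\ge1$, so we supply one for small $\mu$.

\begin{lemma}\label{lem:gap}
Every positive eigenvalue $\mu$ of $H$ satisfies $\mu\ge c$.
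\end{lemma}

\begin{proof}
Assume that $\mu\le1$ and define $s\in(0,1/2]$ by $\mu=(2s)^{2d}$. Let $\phi$ be an eigenfunction with $\|\phi\|_{L^2}=1$. It has mean zero on each component of $\M$, and $\max|\phi|\ge1$. After a change of sign, it therefore takes every value in $[0,1]$.

Given $a\in[0,1/e]$, choose $x$ with $e^{-\mu s}\phi(x)=a$, and let $Y$ have density $k_s(x,\cdot)$. Then $\phi(Y)$ has mean $a$. By Lemma \ref{lem:bridge}, its variance is
\begin{align*}
&\frac12\iint k_s(y,x)k_s(x,z)(\phi(y)-\phi(z))^2\,dy\,dz\\
&\qquad\le Cs^{-d/2}\big(1-e^{-2\mu s}+s^{2d}\big)\le Cs^{3d/2}=:\sigma^2.
\end{align*}
Chebyshev's inequality and $k_s\le C_5s^{-d/2}$ give $\vol\{|\phi-a|\le2\sigma\}\ge cs^{d/2}$. Integrating over $a\in[0,1/e]$ and using $\vol(\M)=1$, we get $4\sigma\ge cs^{d/2}$. Hence $s^{d/4}\ge c$, and the claim follows.
\end{proof}

\end{document}
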